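# Gaps between prime factors: a short proof of the Gaussian law

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Bretèche and Tenenbaum proved an effective Gaussian law, with asymptotics for all moments, for the number of large gaps between consecutive prime factors of an integer. We give a short proof based on an exact Euler product. The only non-trivial results quoted are Mertens' theorem and Esseen's smoothing inequality. A supplement uses the same product to obtain the optimal rate of convergence.

## 1. Introduction

Let $p_1(n)<\dots<p_{\omega(n)}(n)$ be the distinct prime factors of $n$. Fix $z\ge0$ and put
$$G(n)=\#\{1\le j<\omega(n):\ p_{j+1}(n)>p_j(n)^{\exp z}\},\qquad \lambda=e^{-z},\qquad \gamma=\lambda-2z\lambda^2 .$$
We have $\gamma>0$ because $2ze^{-z}\le 2/e$. For an integer $N\ge16$, let $\mathbb P$ and $\mathbb E$ refer to a uniformly random $n\in\{1,\dots,N\}$. Write $\log_k$ for the $k$-fold iterated logarithm, and set
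$$L=\log_2N,\qquad \sigma=\sqrt{\gamma L},\qquad Z=\frac{G-\lambda\log_2(2N)}{\sigma}.$$
Let $\Phi$ be the standard normal distribution function. Its moments are denoted by $m_r$, and its absolute moments by $m_r^*=2^{r/2}\Gamma(\frac{r+1}2)/\sqrt\pi$. Implied constants may depend on $z$. The letters $p,q$ denote primes.

### Previous results

Erdős [2] showed that $G(n)$ has normal order $\lambda\log_2n$. Sofos [8] proved that $\mathbb EZ^r\to m_r$, using Stein's method and the fundamental lemma of the sieve. For $z=0$ one recovers the Erdős–Kac theorem, whose optimal rate is due to Rényi and Turán [6]. For general $z$, the best result known to me is the following.

**Theorem (de la Bretèche and Tenenbaum [1]).** *Uniformly for $t\in\mathbb R$ and $N\ge16$,*
$$\mathbb P(Z\le t)=\Phi(t)+O\Big(\frac{\log_3N}{\sqrt{\log_2N}}\Big).$$
*Moreover, $\mathbb EZ^r-m_r$ for integers $r\ge0$, and $\mathbb E|Z|^r-m_r^*$ for real $r\ge0$, are $O_r\big((\log_3N)^{1+r/2}/\sqrt{\log_2N}\big)$.*

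### What is new

We give a simpler proof of this theorem, in a slightly stronger form.

**Theorem 1.** *Let $\varepsilon_N=\log_3N/\sqrt{\log_2N}$. For $N\ge16$:*

* (a) $\mathbb P(Z\le t)=\Phi(t)+O(\varepsilon_Ne^{-|t|/2})$ *uniformly for $t\in\mathbb R$;*
* (b) $\mathbb EZ^r=m_r+O_r(\varepsilon_N)$ *for every integer $r\ge0$;*
* (c) $\mathbb E|Z|^r=m_r^*+O_r(\varepsilon_N)$ *for every real $r\ge0$.*

The complete proof is in Sections 2–4. Section 5, which is not needed for Theorem 1, removes the remaining factor $\log_3N$.

**Theorem 2.** *Theorem 1 holds with $\varepsilon_N=1/\sqrt{\log_2N}$. This rate is optimal in* (a), *for every $z\ge0$.*

The only earlier proof of their theorem that I know is the one in [1]. In its arXiv version, it uses a sieve estimate, a strong form of the prime number theorem and iterated sums over primes to express the characteristic function as a finite series. That series is estimated in four ranges, partly by contour integration and Rouché's theorem. The moments then need a separate bound for the Laplace transform, obtained from a Mellin–Barnes integral and the complex Stirling formula.

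None of these steps is needed here. Although $e^{sG}$ is not multiplicative, the mean value of its truncation to small primes is exactly an Euler product, with coefficients given by a one-line recursion. Two substitutions in the recursion give the mean and the variance. The resulting estimate holds in a complex disc, so it yields the distribution and all moments together. The case $z=0$ needs no separate treatment.

Several ingredients have precedents.

* Mirror images of the indicators $\chi_p$ below appear in [1] and [8].
* Heinrich [3] factored generating functions of $m$-dependent sums into successive ratios. Bounding such ratios by induction is familiar from the work of Shearer and Dobrushin; see [7].
* Lemma 2 is a weak form of Kubilius' comparison [5], proved by Rankin's trick.
* Lemma 3 is a standard use of Cramér's exponential tilting, close to Hwang's quasi-powers theorem [4].

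No result from these sources is assumed.

### The two quoted results

Both are in [9]. *Mertens' theorem* states that, for a constant $B$,
$$\sum_{p<x}\frac1p=\log_2x+B+O\Big(\frac1{\log x}\Big)\qquad(x>1).$$
In particular, $\sum_p1/(p\log p)$ converges.

*Esseen's inequality* [9, Theorem II.7.16] states that, for any distribution function $H$ with characteristic function $\widehat H$, and any $T>0$,
$$\sup_u|H(u)-\Phi(u)|\ll\frac1T+\int_{-T}^T\big|\widehat H(\tau)-e^{-\tau^2/2}\big|\frac{d\tau}{|\tau|}.$$

## 2. An exact Euler product

Let $I_p$ be the set of primes in $[p^\lambda,p)$. Put $\chi_p(n)=1$ if $p\mid n$ and no prime of $I_p$ divides $n$, and put $\chi_p(n)=0$ otherwise. Thus $\chi_p(n)=1$ exactly when $p$ is the least prime factor of $n$ or the upper end of a gap counted by $G(n)$. Hence
$$\sum_p\chi_p(n)=G(n)+1\qquad(n\ge2).\tag{1}$$

For $y\ge1$ let $G_y=\sum_{p<y}\chi_p$. This function depends only on which primes below $y$ divide $n$, so it is periodic. For complex $s$ with $|s|\le\frac12$, let $F(y)$ be the mean of $e^{sG_y}$ over a period. Put $a=e^s-1$, so that $|a|<1$.

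**Lemma 1.** *We have $F(y)=\prod_{p<y}(1+b_p/p)$, where $|b_p|\le|a|$. For $y\ge3$,*
$$F(y)=\exp\big\{(\lambda s+\tfrac12\gamma s^2)\log_2y+O(|s|+|s|^3\log_2y)\big\}.\tag{2}$$

*Proof.* Define $b_p$ recursively by
$$b_p=a\prod_{q\in I_p}\frac{1-1/q}{1+b_q/q}.\tag{3}$$
If $|b_q|\le1$ for all $q<p$, then every factor has modulus at most $1$. So $|b_p|\le|a|$ by induction.

If $\chi_p(n)=1$, then $G_p(n)=G_{p^\lambda}(n)$. Therefore
$$e^{sG_{p+1}}=e^{sG_p}+a\,\chi_p\,e^{sG_{p^\lambda}}.\tag{4}$$
The functions $\chi_p$ and $G_{p^\lambda}$ involve disjoint sets of primes. Taking means and using the Chinese remainder theorem gives
$$F(p+1)=F(p)+\frac ap\,F(p^\lambda)\prod_{q\in I_p}\Big(1-\frac1q\Big).\tag{5}$$
If the product formula holds for $y\le p$, then by (3) the right side equals $F(p)(1+b_p/p)$. Since $F(y)=1$ for $y\le2$, the product formula follows by induction.

By Mertens' theorem, $\sum_{q\in I_p}1/q=z+O(1/\log p)$. Also $\sum_{q\in I_p}1/q^2\ll1/\log p$. So (3) gives
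$$b_p=\lambda a\exp\Big\{-\sum_{q\in I_p}\frac{b_q}q+O\Big(\frac1{\log p}\Big)\Big\}.\tag{6}$$
Inserting $|b_q|\le|a|$ in (6) gives $b_p=\lambda a+O(|a|^2+|a|/\log p)$. Inserting this estimate in (6) gives
$$b_p=\lambda a-z\lambda^2a^2+O\Big(|a|^3+\frac{|a|}{\log p}\Big)=\lambda s+\tfrac12\gamma s^2+O\Big(|s|^3+\frac{|s|}{\log p}\Big).$$
Since $F(y)=\exp\{\sum_{p<y}b_p/p+O(|s|^2)\}$, Mertens' theorem yields (2). ∎

## 3. Averaging over $n\le N$

Both theorems are trivial for bounded $N$, so from now on $N$ is large.

**Lemma 2.** *Let $y=N^{1/(10L)}$. There is $c=c(z)>0$ such that, for complex $|s|\le c$,*
$$\mathbb Ee^{sG_y}=\exp\big\{(\lambda s+\tfrac12\gamma s^2)L+O(|s|\log L+|s|^3L)\big\}.$$

*Proof.* Let $|s|\le\frac12$ and $\Pi=\prod_{p<y}p$. By Möbius inversion,
$$e^{sG_y(n)}=\sum_{d\mid(n,\Pi)}h(d),\qquad\text{where}\quad h(d)=\sum_{m\mid d}\mu(d/m)e^{sG_y(m)}.$$
As $0\le G_y(m)\le\omega(m)$, we have $|h(d)|\le\sum_{m\mid d}2^{\omega(m)}=3^{\omega(d)}$ for $d\mid\Pi$. Averaging gives
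$$F(y)=\sum_{d\mid\Pi}\frac{h(d)}d,\qquad \mathbb Ee^{sG_y}=\frac1N\sum_{d\mid\Pi}h(d)\Big\lfloor\frac Nd\Big\rfloor.$$

Put $\delta=1/\log y$. Then $N^\delta=(\log N)^{10}$, and $p^\delta<3$ for $p<y$. Since $u-\lfloor u\rfloor\le\min(1,u)\le u^{1-\delta}$ for $u>0$,
$$\big|\mathbb Ee^{sG_y}-F(y)\big|\le N^{-\delta}\sum_{d\mid\Pi}\frac{3^{\omega(d)}}{d^{1-\delta}}\le\frac1{(\log N)^{10}}\prod_{p<y}\Big(1+\frac9p\Big)\ll\frac1{\log N}.$$
On the other hand, Lemma 1 gives $|F(y)|\ge\prod_{p<y}(1-1/p)\gg1/\log N$.

So $\mathbb Ee^{sG_y}/F(y)$ is holomorphic in $s$ and $O(1)$ on $|s|\le\frac12$. It equals $1$ at $s=0$, so it is $1+O(|s|)$ by Schwarz's lemma. For $|s|\le c$ with $c$ small, this is $e^{O(|s|)}$. Now apply (2), with $\log_2y=L-\log(10L)$. ∎

## 4. Proof of Theorem 1

The following general lemma turns such estimates into a Gaussian law.

**Lemma 3.** *Let $0<\varepsilon\le1/20$, and let $X$ be a bounded real random variable. Suppose that, for complex $|\zeta|\le1/\varepsilon$,*
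$$\mathbb Ee^{\zeta X}=e^{\zeta^2/2+g(\zeta)},\qquad |g(\zeta)|\le\varepsilon(|\zeta|+|\zeta|^3).$$
*Then $\mathbb P(X\le t)=\Phi(t)+O(\varepsilon e^{-|t|})$ for all real $t$, with an absolute constant.*

*Proof.* The function $M(\zeta)=e^{-\zeta^2/2}\,\mathbb Ee^{\zeta X}$ is entire, and $M(1)=e^{O(\varepsilon)}$. For real $|\tau|\le T:=1/(20\varepsilon)$,
$$M(1+i\tau)-M(1)\ll\varepsilon(|\tau|+|\tau|^3)e^{\tau^2/4}.$$
For $|\tau|\le1$, this follows from Cauchy's estimate for $M'$, since $M-1\ll\varepsilon$ on $|\zeta|\le3$. For $|\tau|\ge1$, it follows from $|g(1+i\tau)|\le5\varepsilon|\tau|^3\le\tau^2/4$.

The distribution function $H(u)=\mathbb E[e^X\mathbf 1_{X\le u+1}]/\mathbb Ee^X$ has characteristic function $e^{-\tau^2/2}M(1+i\tau)/M(1)$. Esseen's inequality therefore gives $H=\Phi+O(\varepsilon)$. Integrating the error by parts and using $e^{-u-1/2}\Phi'(u)=\Phi'(u+1)$, we get
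$$\mathbb P(X>t)=M(1)\int_{(t-1,\infty)}e^{-u-1/2}\,dH(u)=M(1)\big\{1-\Phi(t)+O(\varepsilon e^{-t})\big\}.$$
Since $1-\Phi(t)\ll e^{-t}$, this proves the lemma for $t\ge0$. For $t<0$, apply the result to $-X$ and take right limits in $t$. ∎

**Proof of (a).** Let $y=N^{1/(10L)}$ and $X=(G_y-\lambda\log_2(2N))/\sigma$. Take $s=\zeta/\sigma$ in Lemma 2 and note that $\log_2(2N)=L+O(1)$. Then Lemma 3 applies with $\varepsilon$ a large constant multiple of $\varepsilon_N=(\log L)/\sqrt L$. Thus
$$\mathbb P(X\le t)=\Phi(t)+O(\varepsilon_Ne^{-|t|}).\tag{7}$$

It remains to restore the large primes. Let $\nu(n)$ be the number of primes $p\ge y$ dividing $n$. By (1), $|G-G_y|\le1+\nu$. Expanding $3^{\nu(n)}=\prod_{y\le p\le N}(1+2\cdot\mathbf 1_{p\mid n})$ and using $\mathbb P(d\mid n)\le1/d$, we get
$$\mathbb Ee^\nu\le\prod_{y\le p\le N}\Big(1+\frac2p\Big)\ll L^2.$$
Put $\eta=(3\log L+|t|)/\sigma$. By Markov's inequality, $\mathbb P(|Z-X|>\eta)\ll e^{-|t|}/L$. Up to this error, $\mathbb P(Z\le t)$ lies between $\mathbb P(X\le t-\eta)$ and $\mathbb P(X\le t+\eta)$.

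For large $N$ we have $\eta\le1+|t|/4$ and $\eta\ll\varepsilon_N(1+|t|)$. So (7) and the bound $\Phi'(u)\ll e^{-|u|}$ give
$$\mathbb P(X\le t\pm\eta)-\Phi(t)\ll(\varepsilon_N+\eta)e^{-3|t|/4}\ll\varepsilon_Ne^{-|t|/2}.$$
This proves (a).

**Proof of (b) and (c).** The case $r=0$ is trivial. For $r>0$, let $\psi(t)=t^r$ in (b) and $\psi(t)=|t|^r$ in (c). By (a) and integration by parts,
$$\mathbb E\psi(Z)-\int\psi\,d\Phi=\int_{\mathbb R}\psi'(t)\big\{\Phi(t)-\mathbb P(Z\le t)\big\}\,dt\ll\varepsilon_N\int_{\mathbb R}r|t|^{r-1}e^{-|t|/2}\,dt\ll_r\varepsilon_N.$$
This completes the proof of Theorem 1, and hence of the theorem of de la Bretèche and Tenenbaum. ∎

## 5. Supplement: the optimal rate

The factor $\log_3N$ came only from discarding the primes above $N^{1/(10L)}$. To keep them, we sum (4) over $n\le x$ instead of over a period. Throughout this section, $s$ is small enough that $|a|\le\frac14$.

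For $x>0$ and $y\ge1$, put
$$S(x,y)=\sum_{n\le x}e^{sG_y(n)},\qquad D(x,y)=\Big|\frac{S(x,y)}x-F(y)\Big|,\qquad Q_p=\prod_{q\in I_p}q.$$
We have $\chi_p(n)=\sum_{d\mid Q_p}\mu(d)\mathbf 1_{pd\mid n}$. Also $G_{p^\lambda}(pdm)=G_{p^\lambda}(m)$ whenever $d\mid Q_p$. So summing (4) and (5) over $p<y$ gives
$$S(x,y)=\lfloor x\rfloor+a\sum_{p<y}\sum_{d\mid Q_p}\mu(d)\,S\Big(\frac x{pd},p^\lambda\Big),\qquad F(y)=1+a\sum_{p<y}\sum_{d\mid Q_p}\frac{\mu(d)}{pd}F(p^\lambda).$$
Consequently
$$D(x,y)\le\frac{x-\lfloor x\rfloor}x+|a|\sum_{p<y}\sum_{d\mid Q_p}\frac1{pd}\,D\Big(\frac x{pd},p^\lambda\Big).\tag{8}$$

We bound $D$ by induction, using the weight
$$W(x,y)=\Big(\frac{\log 2y}{\log 2x}\Big)^{1/2}\quad(x\ge1),\qquad W(x,y)=1\quad(0<x<1).$$
Since $|b_p|\le\frac14$, Lemma 1 and Mertens' theorem give
$$|F(v)|\ll|F(y)|\Big(\frac{\log2y}{\log2v}\Big)^{1/4}\qquad(1\le v\le y).\tag{9}$$

**Lemma 4.** *There is $C=C(z)$ such that, for all $x,y\ge1$,*
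$$\sum_{p<y}\sum_{d\mid Q_p}\frac{|F(p^\lambda)|}{pd}\,W\Big(\frac x{pd},p^\lambda\Big)\le C\,|F(y)|\,W(x,y).$$

*Proof.* Split the primes into blocks $Y\le p<Y^2$, where $Y=2^{2^j}<y$ and $j\ge0$. Fix a block and put
$$Q=\prod_{Y^\lambda\le q<Y^2}q,\qquad U(\xi)=\sum_{Y\le p<Y^2}\frac{W(\xi/p,Y)}p\quad(\xi>0).$$
For $p$ in the block, $Q_p\mid Q$ and $W(\cdot,p^\lambda)\ll W(\cdot,Y)$. It suffices to prove
$$\sum_{d\mid Q}\frac{U(x/d)}d\ll W(x,Y).\tag{10}$$
Indeed, by (9) the block then contributes $\ll|F(y)|W(x,y)(\log Y/\log y)^{1/4}$, and these bounds form a geometric series.

By Mertens' theorem, $\sum_{d\mid Q}2^{\omega(d)}/d\ll1$. Since $\log d\le2\omega(d)\log Y$ for $d\mid Q$, it follows that
$$\sum_{d\mid Q}\frac1d\ll1,\qquad\sum_{d\mid Q}\frac{\log d}d\ll\log Y.\tag{11}$$

Next we show that $U(\xi)\ll1$ uniformly. The primes $p>\xi$ of the block contribute $O(1)$. Group the others by the integer $k\ge1$ for which $2^{k-1}\le\xi/p<2^k$. In each group, $\sum1/p\ll1/\log Y$ by Mertens' theorem, and $W(\xi/p,Y)\ll((\log Y)/k)^{1/2}$. Only $O(\log Y)$ values of $k$ occur, so the groups contribute
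$$\ll(\log Y)^{-1/2}\sum_{k\ll\log Y}k^{-1/2}\ll1.$$

If $x\le Y^8$, then $W(x,Y)\gg1$, and (10) follows from (11). Suppose that $x>Y^8$. For $d\le\sqrt x$ we have $x/(pd)\ge x^{1/4}$, so $U(x/d)\ll W(x,Y)$. By (11), these $d$ contribute $\ll W(x,Y)$ to (10), and the remaining $d$ contribute $\ll\log Y/\log x\ll W(x,Y)$. ∎

**Proof of Theorem 2.** By (9) with $v=1$, there is $K=K(z)\ge1$ such that $1/x\le\frac12K|F(y)|W(x,y)$ for all $x,y\ge1$. Suppose that $|a|\le1/(2C)$. We claim that
$$D(x,y)\le K|F(y)|W(x,y)\qquad(x>0,\ y\ge1).\tag{12}$$
For $x<1$ this is clear, because $D(x,y)=|F(y)|$. For $x\ge1$, use induction on the number of primes below $y$. When $p<y$, there are fewer primes below $p^\lambda$ than below $y$. So (8), the induction hypothesis and Lemma 4 give
$$D(x,y)\le\big(\tfrac12K+|a|KC\big)|F(y)|W(x,y)\le K|F(y)|W(x,y).$$
This includes the base case, where the sum in (8) is empty.

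Now take $x=N$ and $y=N+1$ in (8). The first term vanishes, so (12) and Lemma 4 give $D(N,N+1)\ll|a|\,|F(N+1)|$. By (1), treating $n=1$ separately,
$$e^s\,\mathbb Ee^{sG}=\frac{S(N,N+1)+a}N=F(N+1)\{1+O(|s|)\},$$
where we also used $|F(N+1)|\gg1/\log N$. By (2), for all $s$ in a small disc depending only on $z$,
$$\mathbb Ee^{sG}=\exp\big\{(\lambda s+\tfrac12\gamma s^2)L+O(|s|+|s|^3L)\big\}.$$
Hence Lemma 3 applies directly to $Z$, with $\varepsilon\ll L^{-1/2}$. This gives (a) with $\varepsilon_N=L^{-1/2}$, and (b) and (c) follow as in Section 4.

Finally, $G$ is integer-valued. So $\mathbb P(Z\le t)$ is constant on some open interval of length $1/\sigma$ inside $[-1,1]$, across which $\Phi$ increases by $\gg1/\sigma$. The rate $L^{-1/2}$ in (a) therefore cannot be improved. ∎
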